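# Faster Parallel Algorithms for Isotonic Regression and Total Variation on Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

Minimizing a convex loss plus a total-variation penalty on a tree is the common core of isotonic regression, the fused lasso, and resource allocation under laminar constraints. The fastest known exact algorithms for general trees keep breakpoints in heaps or search trees, or repeatedly bisect the range of values. They take $O(N\log N)$ time on inputs of size $N$, a bound that dates from the 1990s. Whether the cost of sorting is inherent has remained open.

We show that it is not. We give a deterministic algorithm for convex piecewise-quadratic losses with $O(N\log\log k)$ work and polylogarithmic depth, where $k\le N$ is the number of distinct values in the solution. The algorithm adapts the spine-merging framework that Dhulipala, Dong, Gowda and Gu introduced for single-linkage dendrograms. It also applies to graphs of bounded treewidth. As a further consequence, quadratic resource allocation with $n$ variables and $m$ laminar constraints can be solved in $O(n\log\log m)$ work.

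## 1 Introduction

Many estimation problems ask for a real value $x_v$ at each vertex of a tree, such that the values fit the data and respect the edges. Isotonic regression requires the values to increase along directed edges. The fused lasso, also called total-variation denoising, charges for every difference between neighbors. Both are instances of the **total-variation (TV) problem**

$$\min_x\; F(x)=\sum_j f_j(x_{v(j)})+\sum_{(u,v)} w_{uv}\,(x_u-x_v)^+ .\tag{1}$$

Here each $f_j$ is a convex loss attached to a vertex $v(j)$. The second sum ranges over both orientations of every edge. Quadratic resource allocation with laminar constraints has a dual of this form.

The standard method for (1) is dynamic programming:

1. Describe the optimal cost of each subtree, as a function of its parent's value, by a set of breakpoints.
2. Moving up the tree, meld the sets of the children and delete extreme breakpoints one at a time.
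3. Moving down the tree, recover each value from that of its parent.

This takes $O(N\log N)$ time [15]. The same bound was known earlier for least-squares isotonic regression [18], for $L_1$ isotonic regression [19], and for quadratic allocation [12]. Faster algorithms exist for paths. Quadratic losses on a path take linear time [14, 15], and Kolmogorov, Pock and Rolínek [15] handle piecewise-linear losses on a path in $O(N\log\log N)$ time.

The heap operations in step 2 are capable of sorting, but the output of (1) is only a vector of values. This raises the question of whether the problem can be solved on *arbitrary trees* in $o(N\log N)$ time. We answer it affirmatively, with an algorithm that is also parallel.

Our starting point is the work of Dhulipala, Dong, Gowda and Gu [6] on single-linkage dendrograms. They observe that a subtree interacts with the rest of the input through a sorted list, its *spine*. They merge spines during parallel tree contraction, and filter out the elements that no later merge can affect.

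We show that the TV problem has the same structure, with breakpoints as the elements of a spine (Section 3.1). The difficulty lies in the filter. In a dendrogram, a comparison with one adjacent edge shows that an element can be removed. Here, whether a breakpoint matters depends on the global solution. We therefore pause the contraction once the tree has shrunk by a factor of about $\log k$. At that point $O(\log k)$ global threshold tests are affordable, and they remove most of the breakpoints (Section 3.2). Only $O(\log\log k)$ contraction rounds are needed to reach this point.

Our contributions are:

- A merge primitive for TV problems, under which the total length of the spines stays linear (Section 3.1).
- A deterministic algorithm for (1) with $O(N\log\log k)$ work and polylogarithmic depth (Section 3.2).
- The bounds in the table below, and an extension to bounded treewidth (Section 4).

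| Problem ($n$ variables) | Best earlier bound known to us | This paper |
|---|---|---|
| $L_2$ isotonic regression on a tree | $O(n\log n)$ [18] | $O(n\log\log k)$ |
| Weighted $L_1$ isotonic regression on a tree | $O(n\log n)$ [19] | $O(n\log\log k)$ |
| TV with $L_1$ or $L_2$ loss on a tree | $O(n\log n)$ [15] | $O(n\log\log k)$ |
| TV with weighted $L_1$ loss on a path | $O(n\log\log n)$ [15] | $O(n\log\log k)$ |
| Quadratic allocation, $m$ nested constraints | $O(n\log m)$ [22] | $O(n\log\log m)$ |
| Quadratic allocation, $m$ laminar upper bounds | $O(n\log n)$ [12] | $O(n\log\log m)$ |

The work is linear when $k$ is constant. We do not show that it is optimal for larger $k$.

## 2 Preliminaries

**Notation.** We write $d^+=\max(d,0)$. Logarithms are to base 2. Inside $O(\cdot)$, $\log\log k$ stands for $\log\log(k+3)$. A *labeling* of a set is a map from it to $\{0,1\}$. Vectors are compared coordinatewise, and $\wedge$ and $\vee$ denote coordinatewise minimum and maximum. The *least minimizer* of a function is a minimizer that is below all other minimizers.

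**Model.** We measure work and depth in the binary-forking model [2]. Arithmetic operations and comparisons on reals have unit cost. We use the following primitives, each of which has a deterministic algorithm with linear work and polylogarithmic depth [13]:

- prefix sums;
- merging two sorted arrays;
- rooting a forest and computing the depths of its nodes;
- selection.

Repeated selection on sets of halving size gives weighted medians within the same bounds. Every procedure in Sections 2 and 3 uses polylogarithmically many successive calls to these primitives, so we discuss depth only in Theorem 3.9.

### 2.1 Parallel Tree Contraction

We use a form of tree contraction [17] for forests of maximum degree 3. An edge is *eligible* if it has an endpoint of degree 1 (a **rake**) or of degree 2 (a **compress**). Contracting an eligible edge keeps all degrees at most 3. A *round* removes all isolated nodes and contracts a matching of eligible edges.

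**Lemma 2.1.** For a forest with $K$ nodes and maximum degree 3, we can choose in $O(K)$ work a round that leaves at most $\frac{23}{24}K$ nodes.

*Proof.* Suppose $K'$ nodes are not isolated. A tree with at least two nodes has more leaves than nodes of degree 3. Hence at least $K'/2$ nodes have degree 1 or 2, and at least $K'/4$ edges are eligible.

Root the forest. Color each edge by the parity of the depth of its upper endpoint and by its index among that endpoint's child edges. There are at most six colors, and each color class is a matching. One of them contains at least $K'/24$ eligible edges. Each contracted edge and each isolated node reduces the number of nodes by one. ∎

### 2.2 Pivots in Sorted Arrays

The following is a standard step in selection from sorted arrays (see [10]).

**Lemma 2.2.** Given $K$ sorted arrays with $p\ge1$ entries in total, we can find in $O(K)$ work an entry $\lambda$ such that at most $3p/4$ entries are smaller than $\lambda$ and at most $3p/4$ are larger.

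*Proof.* Take the median of each nonempty array, weighted by the length of the array. Let $\lambda$ be the weighted median of these values. The arrays whose median is at most $\lambda$ hold at least $p/2$ entries, and at least half of those entries are at most $\lambda$. The other direction is symmetric. ∎

### 2.3 Total Variation on Trees

An instance of (1) consists of a forest on a vertex set $V$, finite weights $w_{uv}\ge0$, an interval $[L,R]$ with $L<R$, and losses $f_j$ grouped by vertex. Each loss is convex and continuous on $[L,R]$ and has $O(1)$ polynomial pieces of degree at most 2. A convex loss with more pieces can be written as a sum of such losses, one per piece.

We minimize over $x\in[L,R]^V$. Let $N$ be the number of vertices plus the number of losses. Let $x^\star$ be the least minimizer, which exists by the next lemma, and let $k$ be the number of distinct values in $x^\star$.

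Call $\lambda\in(L,R)$ *regular* if it is not a breakpoint of a loss. For regular $\lambda$ and a labeling $y$ of $V$, define

$$E_\lambda(y)=\sum_j f_j'(\lambda)\,y_{v(j)}+\sum_{(u,v)}w_{uv}\,y_u(1-y_v).\tag{2}$$

The next lemma is known [3, 11, 21]. We include the short proof.

**Lemma 2.3.**

(a) Fix the labels outside any set $U\subseteq V$. Then $E_\lambda$ has a least minimizer over the labelings of $U$, and this minimizer is nonincreasing in $\lambda$.

(b) For $U=V$, let $x^\star_v\in[L,R]$ be the point at which the label of $v$ drops from 1 to 0. Then $x^\star$ is the least minimizer of $F$.

*Proof.* (a) Each term of (2) is submodular, so
$$E_\lambda(y\wedge y')+E_\lambda(y\vee y')\le E_\lambda(y)+E_\lambda(y').$$
The minimizers are therefore closed under $\wedge$, and a least one exists.

Let $y$ and $y'$ be the least minimizers at regular points $\lambda<\mu$. By convexity, $E_\mu-E_\lambda$ is a linear function of the labels with nonnegative coefficients. Hence
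$$E_\mu(y\wedge y')-E_\mu(y')\le E_\lambda(y\wedge y')-E_\lambda(y')\le E_\lambda(y)-E_\lambda(y\vee y')\le0 .$$
So $y\wedge y'$ is a minimizer at $\mu$, which gives $y'\le y$.

(b) Let $[x>\lambda]$ be the labeling that is 1 exactly where $x_v>\lambda$. Integrating (2) term by term gives
$$F(x)=F(L,\dots,L)+\int_L^R E_\lambda([x>\lambda])\,d\lambda .$$
The vector $x^\star$ minimizes the integrand almost everywhere, so it minimizes $F$. Any other minimizer $x$ must do the same. Then $[x>\lambda]\ge[x^\star>\lambda]$ almost everywhere, and so $x\ge x^\star$. ∎

## 3 Merge-based Algorithms

We first define a class of problems that contains (2) and is closed under contraction, and we give a merge primitive for it. We then combine the primitive with tree contraction and a filter.

### 3.1 Merging Spines

Throughout this section $a\ge1$ is a constant. For trees, $a=1$.

**Definition 3.1 (System).** A *system of width $a$* consists of a bounded open interval $I$, a set $V$ of *variables*, and a forest of maximum degree 3 called the *layout*. Each *node* $t$ of the layout has a *scope* $X_t\subseteq V$. The scopes satisfy three conditions:

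- the nodes whose scopes contain a given variable form a nonempty subtree;
- adjacent nodes share at most $a$ variables;
- $|X_t|\le3a$.

Each node also has a *term* $\varphi_t(\sigma;\lambda)$, where $\sigma$ is a labeling of $X_t$ and $\lambda\in I$. The term is stored using a sorted array of *breakpoints* in $I$, called the **spine** of $t$. The spine cuts $I$ into open *pieces*. For each piece, a table gives $\varphi_t(\sigma;\cdot)$ as an affine function for every $\sigma$.

The *energy* is $E_\lambda(y)=\sum_t\varphi_t(y|_{X_t};\lambda)$. The *size* is the number of nodes plus the total length of the spines.

**Definition 3.2 (Monotone system).** A system is *monotone* if the statement of Lemma 2.3(a) holds for its energy, outside a finite set of values of $\lambda$. The **threshold** $x_v$ of a variable is the point in the closure of $I$ at which its label in the least minimizer drops from 1 to 0. To *solve* a system is to compute all its thresholds.

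From now on we ignore finitely many values of $\lambda$ without comment.

The energy (2) on a forest gives a system of width 1 and size $O(N)$, as follows. For each vertex $v$, create a path of nodes with scope $\{v\}$. The path has one node for each loss at $v$, one node with a zero term for each edge at $v$, and one further node with a zero term. For each edge $\{u,v\}$, create a node with scope $\{u,v\}$ that holds both edge terms, and join it to the corresponding nodes on the paths of $u$ and $v$. By Lemma 2.3, this system is monotone and its thresholds are $x^\star$.

We will use one observation twice.

**Lemma 3.3.** Let $y$ be the least minimizer of $E_\lambda$, and let $U\subseteq V$. Then $y|_U$ is the least minimizer when the labels outside $U$ are fixed as in $y$.

*Proof.* The restriction $y|_U$ is a minimizer of the restricted problem. Any other such minimizer extends to a global minimizer, which is at least $y$. ∎

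The primitive Merge contracts an eligible edge $tt'$ of the layout. An isolated node is handled in the same way, with $t'$ absent. Its resulting node has empty scope and is discarded.

> **Algorithm 1: Merge$(t,t')$**
>
> 1. Let $X$ be the set of variables in $X_t\cup X_{t'}$ that also occur in another node. Let $Z=(X_t\cup X_{t'})\setminus X$.
> 2. Replace $t$ and $t'$ by one node with scope $X$ and term
> $$\varphi(\sigma;\lambda)=\min_{z\in\{0,1\}^Z}(\varphi_t+\varphi_{t'})(\sigma,z;\lambda).$$
> 3. Remove $Z$ from the set of variables.

We say that the variables in $Z$ are *eliminated*. The next lemma shows that the new spine is essentially the merge of the two old spines.

**Lemma 3.4.** Apply Merge to a monotone system of width $a$.

(a) The result is a monotone system of width $a$, and the remaining variables keep their thresholds.

(b) The new spine consists of the breakpoints of the two old spines and at most $8^a|Z|$ further points. It can be computed, with its tables, in $O(1+\ell)$ work, where $\ell$ is the total length of the two old spines.

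(c) From a record of size $O(1)$ and the thresholds of $X$, the thresholds of $Z$ can be computed in $O(1)$ work.

*Proof.* (a) The new node has at most three neighbors. By the subtree condition, each variable of $X$ is shared with one of them. The set shared across each remaining edge is unchanged. Hence $|X|\le3a$, and the width is preserved.

Now take $U\subseteq V\setminus Z$ and fix the labels of the other remaining variables. The minimizers of the new energy over $U$ are exactly the projections of the minimizers of the old energy over $U\cup Z$. The projection of the least one is least. Thus the new system is monotone. Taking $U=V\setminus Z$ shows that the thresholds are unchanged.

(b) Fix a labeling $\sigma$ of $X$. Only $\varphi_t$ and $\varphi_{t'}$ depend on $Z$. So the minimization in step 2 is equivalent to minimizing the whole energy over $Z$, with the other labels fixed to any extension of $\sigma$. By monotonicity, it has a least minimizer that is nonincreasing in $\lambda$. Each $v\in Z$ therefore has a single *switch point* $\theta_v^\sigma$, with label 1 below it and label 0 above it.

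There are at most $2^{3a}|Z|$ switch points in total. Cut $I$ at the old breakpoints and at the switch points. On each resulting piece and for each $\sigma$, the least minimizer is constant and both old terms are affine. Hence $\varphi(\sigma;\cdot)$ is affine there.

To compute the new term, merge the two spines and add the tables on each piece. On one piece, step 2 involves $O(1)$ affine functions. Their crossing points, and the least minimizers between consecutive crossing points, take $O(1)$ work to find. The switch points are the places where these minimizers change, or endpoints of $I$.

(c) The record consists of $X$, $Z$ and the switch points. The thresholds of $X$ cut $I$ into at most $3a+1$ intervals. On each of them, the least minimizer of the energy restricts to a known labeling $\sigma$ of $X$. By Lemma 3.3, the label of $v\in Z$ at a point $\lambda$ of that interval is 1 exactly when $\lambda<\theta^\sigma_v$. This determines the label of $v$ on all of $I$, and hence $x_v$. ∎

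### 3.2 Output-Sensitive Algorithm via Tree Contraction

We now develop the $O(N\log\log k)$ algorithm. The following bound, proved in Appendix B, shows that such an algorithm cannot find out how the output values are ordered.

**Lemma 3.5.** For $2\le k\le n$, reporting the rank of every $x_v^\star$ among the $k$ distinct values requires $\Omega(n\log k)$ comparisons in the worst case, on any tree with $n$ vertices.

We first describe plain contraction, which gives $O(N\log N)$ work. We then add the filter.

#### 3.2.1 A Slower Tree-Contraction Algorithm

The procedure Contract$(\mathcal S,\rho)$ performs $\rho$ rounds of Lemma 2.1 on the layout of a system $\mathcal S$, using Merge for each contraction. The merges of one round involve disjoint nodes. None of them changes the set of variables shared across an uncontracted edge, so they can run in parallel.

The procedure Trace takes the thresholds of the contracted system. It goes through the rounds in reverse order and applies Lemma 3.4(c) to each merge.

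**Lemma 3.6.** Let $\mathcal S$ be a monotone system of size $M$, and let $c=3a\cdot8^a$. Contract$(\mathcal S,\rho)$ uses $O(\rho M)$ work. It returns a monotone system with at most $(23/24)^\rho M$ nodes and at most $cM$ breakpoints. Given the thresholds of that system, Trace solves $\mathcal S$ in $O(M)$ work.

*Proof.* The number of nodes follows from Lemma 2.1. Suppose $\mathcal S$ has $K$ nodes, and hence $M-K$ breakpoints. It has at most $3aK$ variables, and each is eliminated at most once. By Lemma 3.4(b), the number of breakpoints never exceeds $M-K+8^a\cdot3aK\le cM$. Each round therefore takes $O(M)$ work. There are at most $K$ merges, so Trace takes $O(K)$ work. Correctness follows from Lemma 3.4(a) and (c). ∎

After $O(\log M)$ rounds the layout is empty, so we obtain an algorithm with $O(M\log M)$ work.

The spines, however, need not shrink with the layout. Consider a leaf with loss $(x-z)^2/2$, attached by an edge with both weights equal to $w$. Eliminating it creates the breakpoints $z-w$ and $z+w$. On a star, contraction collects all these points into one sorted array.

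#### 3.2.2 Filtering the spines

A breakpoint can be discarded once it is known to lie outside the intervals that contain the thresholds of its node's variables. We obtain such intervals from threshold tests. The cost of a test depends only on the number of nodes.

**Lemma 3.7.** Consider a monotone system with $K$ nodes and a point $\lambda\in I$. Suppose that for each node we know the piece immediately to the right of $\lambda$. Then we can decide for every variable $v$ whether $x_v>\lambda$ in $O(K)$ total work.

*Proof.* Restrict the system to $(\lambda,\lambda+\varepsilon)$. Take $\varepsilon$ so small that this interval contains no breakpoint, and no crossing point of two different sums of table entries. We never compute $\varepsilon$. On this interval, two affine functions are compared by their values at $\lambda$, and then by their slopes.

Contract the layout until it is empty, and run Trace. No merge creates a breakpoint, so each round costs $O(1)$ per remaining node. These costs decrease geometrically and sum to $O(K)$. The label of $v$ on the interval is 1 exactly when $x_v>\lambda$. ∎

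**Classes.** A *class* consists of an interval $J=(\gamma,\delta)\subseteq I$ and a partition $V=V^-\cup V_J\cup V^+$ with $V_J\ne\emptyset$, such that
$$x_v\le\gamma\ \text{ on }V^-,\qquad \gamma\le x_v\le\delta\ \text{ on }V_J,\qquad x_v\ge\delta\ \text{ on }V^+ .$$
A class defines a system on the variables $V_J$. We fix the labels to 0 on $V^-$ and to 1 on $V^+$, restrict all terms to $J$, and delete the nodes whose scopes do not meet $V_J$.

This system has width $a$. It is monotone, because it arises by fixing labels and dropping terms that do not depend on $V_J$. For $\lambda\in J$, the fixed labels agree with the least minimizer of the original system. So by Lemma 3.3, its thresholds are the values $x_v$ for $v\in V_J$.

We store a class implicitly. Each of its nodes holds a pointer to the original spine, the range of indices that lie in $J$, and the fixed labels in its scope.

> **Algorithm 2: Filter$(\mathcal S,r)$**
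>
> Start with the single class that has interval $I$ and variables $V$. Repeat the following $r$ times, in parallel over all classes that still have a breakpoint.
>
> 1. Let $(\gamma,\delta)$ be the interval of the class. Choose a pivot $\lambda$ among its breakpoints by Lemma 2.2.
> 2. Locate $\lambda$ in each spine of the class by binary search.
> 3. Test $\lambda$ in the system of the class by Lemma 3.7.
> 4. Replace the class by two classes. One has interval $(\gamma,\lambda)$ and the variables with $x_v\le\lambda$. The other has interval $(\lambda,\delta)$ and the variables with $x_v>\lambda$. Omit either one if it has no variables.

**Lemma 3.8.** Let $\mathcal S$ be a monotone system with $K$ nodes, $P$ breakpoints, and at most $k$ distinct thresholds. The classes returned by Filter$(\mathcal S,r)$ partition its variables. Together they have at most $3aK$ nodes and at most $k(3/4)^rP$ breakpoints. For any $s\ge2$, the work is $O\big(r(K\log s+P/s)\big)$, regardless of $k$.

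*Proof.* At all times the classes partition the variables. A node belongs to a class only if its scope meets the variables of that class. Each node therefore belongs to at most $3a$ classes.

Two variables in different classes were separated by a test, so their thresholds differ. Hence there are at most $k$ classes. By Lemma 2.2, a class created in step 4 has at most three quarters of the breakpoints of the class it replaces. After $r$ iterations, each class has at most $(3/4)^rP$ breakpoints.

For the work, consider one iteration. Steps 1, 3 and 4 take $O(1)$ work per node of each class, for a total of $O(K)$. In step 2, a search among $\ell$ breakpoints takes $O(1+\log(1+\ell))$ work, and
$$\log(1+\ell)\le\log s+(1+\ell)/s .$$
The intervals of the classes are disjoint, so the values of $\ell$ sum to at most $P$. The iteration therefore takes $O(K\log s+P/s)$ work. ∎

We now combine the two procedures. The parameter $s\ge12a$ is a guess for $\log k$.

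> **Algorithm 3: TV-TreeContraction$(\mathcal S,s)$**
>
> 1. Let $M$ be the size of $\mathcal S$. Compute $\mathcal S'=\text{Contract}(\mathcal S,\rho)$ with $\rho=\lceil\log_{24/23}s\rceil$.
> 2. If $\mathcal S'$ has variables:
>    - Run Filter$(\mathcal S',r)$ with $r=\lceil\log_{4/3}(4c\cdot2^s)\rceil$.
>    - If the systems of the resulting classes have total size greater than $M/2$, **fail**.
>    - Write out these systems explicitly and solve them recursively, in parallel, with the same $s$. If any call fails, **fail**.
> 3. Run Trace and return the thresholds.

We start with $s=12a$. After a failure, we replace $s$ by $s^2$ and start again on the original system.

**Theorem 3.9.** A monotone system of constant width and size $M$, with $k$ distinct thresholds, can be solved deterministically in $O(M\log\log k)$ work and polylogarithmic depth, without knowledge of $k$. In particular, the least minimizer of (1) on a forest can be computed in $O(N\log\log k)$ work and polylogarithmic depth.

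*Proof.* We first show by induction on $M$ that a call that does not fail is correct. The classes partition the variables of $\mathcal S'$ and preserve their thresholds. So the recursive calls solve $\mathcal S'$, and Trace solves $\mathcal S$ by Lemma 3.6.

Next we show that no call fails when $2^s\ge k$. Contraction and the passage to a class both preserve thresholds. Every system in the recursion therefore has at most $k$ distinct thresholds. By Lemma 3.6, $\mathcal S'$ has $K\le M/s$ nodes and $P\le cM$ breakpoints. By Lemma 3.8, the classes have total size at most
$$3aK+k(3/4)^rP\;\le\;\frac{3aM}{s}+\frac{2^s\cdot cM}{4c\cdot2^s}\;\le\;\frac M4+\frac M4 .$$

**Work Analysis.** Fix $s$ and consider one call on a system of size $M$. Contract takes $O(M\log s)$ work. Since $r=O(s)$, Filter takes
$$O\!\left(s\left(\frac Ms\log s+\frac{cM}{s}\right)\right)=O(M\log s)$$
work. Writing out the classes and running Trace take $O(M)$ work.

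Recursive calls are made only if their total size is at most $M/2$. The total size therefore halves at each level of the recursion. An entire attempt takes $O(M\log s)$ work, whether or not it fails.

The value of $\log s$ doubles between attempts, so the last attempt dominates the total. An attempt can fail only if $s<\log k$. The last one therefore has $s\le\max(12a,\log^2k)$, and the total work is $O(M\log\log k)$.

**Depth Analysis.** A contraction round, a round of Trace, and an iteration of Filter each have polylogarithmic depth. Apart from recursion, one call performs $O(\rho+r)=O(s)$ of these steps, and $s=O(\log^2M)$. The recursion has $O(\log M)$ levels, and there are $O(\log M)$ attempts. The total depth is polylogarithmic. ∎

Every coefficient stored in a table is a sum of input weights and coefficients of the derivatives $f_j'$. Every breakpoint is an input breakpoint or a crossing point of two affine functions with such coefficients. On rational inputs, all numbers therefore have polynomial length.

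## 4 Applications

We derive the bounds in the table of Section 1 and then extend them beyond trees. All the algorithms in this section are deterministic and have polylogarithmic depth.

### 4.1 Isotonic Regression and the Fused Lasso

Suppose each vertex $v$ of an $n$-vertex forest has an observation $z_v$. Its loss is a positive weight times the squared, absolute, Huber or quantile loss of $x_v-z_v$.

The *fused lasso* adds a penalty $w_{uv}|x_u-x_v|$ for each edge. *Isotonic regression* instead orients the edges and requires $x_u\le x_v$ for each arc $(u,v)$. We allow any orientation, so the tree need not be rooted.

**Corollary 4.1.** Both problems can be solved exactly in $O(n\log\log k)$ work, where $k$ is the number of distinct values in the solution returned.

*Proof.* Let $L=\min_v z_v-1$ and $R=\max_v z_v+1$. Clamping a vector to $[L,R]$ preserves order constraints and increases no loss or penalty. So we may optimize over $[L,R]^V$. The fused lasso is then an instance of (1).

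For isotonic regression, choose $\Omega>\sum_v\sup_{[L,R]}|f_v'|$. For each arc $(u,v)$, set $w_{uv}=\Omega$ and $w_{vu}=0$. A labeling with $y_u=1$ and $y_v=0$ on some arc has positive energy, while the all-zero labeling has energy 0. No minimizer of (2) is of this kind, so $x^\star$ satisfies all the constraints. On feasible vectors, $F$ equals the loss. Hence $x^\star$ is optimal. ∎

### 4.2 Quadratic Resource Allocation

Let $\mathcal L$ be a laminar family of $m$ nonempty subsets of $\{1,\dots,n\}$. We assume that it contains the whole set and is given by its inclusion tree, with each index attached to the smallest set containing it. Note that $m<2n$. For $q_i>0$, consider the problem

$$\min\sum_i\left(\tfrac12q_iz_i^2+b_iz_i\right)\quad\text{subject to}\quad l_i\le z_i\le u_i,\qquad A_S\le z(S)\le B_S\ \ (S\in\mathcal L),\tag{3}$$

where $z(S)=\sum_{i\in S}z_i$. All bounds are finite. A missing bound on a set can be replaced by the one implied by the bounds on its variables.

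**Corollary 4.2.** A feasible instance of (3) can be solved in $O(n\log\log m)$ work.

*Proof.* We write the dual of (3) as a TV problem on the inclusion tree. Let $S(i)$ be the smallest set containing $i$. Use one variable $x_S$ for each set. Let $d_S=x_{\mathrm{parent}(S)}-x_S$, where the parent of the root is given the value 0. Telescoping shows that for every vector $z$,
$$\sum_i z_i\,x_{S(i)}+\sum_S z(S)\,d_S=0.\tag{4}$$

Let $g_i(\lambda)$ be $(\lambda-b_i)/q_i$ clamped to $[l_i,u_i]$, and let $f_i$ be an antiderivative of $g_i$. Define
$$D(x)=\sum_if_i(x_{S(i)})+\sum_Sh_S(d_S),\qquad h_S(d)=A_S\,d+(B_S-A_S)\,d^+ .$$
This has the form (1), with the linear parts and the term of the root treated as losses. Here $N=O(n)$ and $k\le m$.

Choose $R>0$ larger than the absolute value of every breakpoint of every $g_i$. We claim that a minimizer of $D$ over $[-R,R]^{\mathcal L}$ is a global minimizer. Let $z^\circ$ be feasible for (3). By (4),
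$$D(x)=\sum_i\big(f_i(x_{S(i)})-z_i^\circ x_{S(i)}\big)+\sum_S\big(h_S(d_S)-z^\circ(S)\,d_S\big).$$
Each term of the first sum is nondecreasing above $R$ and nonincreasing below $-R$. Each term of the second sum is a nonnegative combination of $d_S^+$ and $(-d_S)^+$. So clamping $x$ to $[-R,R]$ does not increase $D$, which proves the claim.

Compute a minimizer $x$ by Theorem 3.9, and set $z_i=g_i(x_{S(i)})$. Since $0\in\partial D(x)$, there are subgradients $\phi_S\in\partial h_S(d_S)$ such that
$$\phi_S=\sum_{i:\,S(i)=S}z_i+\sum_{C\text{ child of }S}\phi_C\qquad\text{for every }S .$$
By induction, $\phi_S=z(S)$. As $\partial h_S(d_S)\subseteq[A_S,B_S]$, the vector $z$ is feasible. Moreover, $z(S)=B_S$ if $d_S>0$, and $z(S)=A_S$ if $d_S<0$.

Finally, $z_i$ minimizes $\frac12q_i\zeta^2+b_i\zeta-x_{S(i)}\zeta$ over $\zeta\in[l_i,u_i]$. Together with (4), this gives, for any feasible $z'$,
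$$\mathrm{cost}(z')-\mathrm{cost}(z)\ \ge\ \sum_ix_{S(i)}(z_i'-z_i)\ =\ \sum_Sd_S\big(z(S)-z'(S)\big)\ \ge\ 0 .$$
Hence $z$ is optimal. ∎

### 4.3 Graphs of Bounded Treewidth

**Corollary 4.3.** Consider (1) on a graph with a given tree decomposition that has $O(N)$ bags of constant size. Suppose each edge and each loss is assigned to a bag that contains its vertices. Then the least minimizer can be computed in $O(N\log\log k)$ work. The same bound holds for isotonic regression and the fused lasso on such graphs.

*Proof.* Let $a$ be the largest size of a bag. Replace each bag by a path of copies, with one copy for each incident edge of the decomposition and one for each edge or loss assigned to the bag. This gives a system of width $a$ and size $O(N)$ with energy (2). The proofs of Lemma 2.3 and Corollary 4.1 do not use the structure of the graph, so Theorem 3.9 applies. ∎

## 5 Conclusion

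We showed that isotonic regression, total-variation minimization and quadratic resource allocation on trees can be solved faster than sorting, deterministically and in parallel. The algorithm alternates between merging spines by tree contraction and shortening them by threshold tests. We have not implemented it, and we have made no attempt to reduce its constants.

Whether linear work is possible for every $k$ remains open. We do not know the answer even for weighted absolute losses on a path.

## A Related Work

Isotonic regression on rooted trees goes back to Thompson [20]. The reduction of (1) to a nested family of binary problems, and the method of bisecting the range of values, appear in work of Hochbaum [11] and of Chambolle and Darbon [3]. Stout [19] uses the same kind of partitioning for isotonic regression.

**Total variation on paths.** The closest earlier result is the $O(n\log\log n)$ algorithm of Kolmogorov, Pock and Rolínek [15] for paths. It preprocesses short subpaths and then runs the bisection method on a subsample of the vertices. The idea of paying for threshold tests by first contracting small pieces is theirs in this setting. We add the treatment of branching and of bounded treewidth, the recursion on systems that are closed under contraction, the dependence on $k$, and the polylogarithmic depth.

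**Parametric search.** Resolving critical values in batches is due to Megiddo [16]. Frederickson [9] and Fernández-Baca and Slutzki [8] obtain linear-time searches on trees and on graphs of bounded treewidth, by making the test cheaper as the search proceeds. Their algorithms look for one parameter value. Here we must find up to $N$ values and decide which vertex takes which. Squaring a guess for the size of the output follows Chan [4].

**Dendrograms.** From Dhulipala, Dong, Gowda and Gu [6] we take the design of merging spines along rakes and compresses, filtering them, and recovering the output from the record of the contraction. Later work studies dynamic dendrograms [5] and universally optimal bounds for related problems on trees [1]. The dendrogram of a star encodes a sorted order, so its computation cannot avoid sorting. The solution of a TV problem encodes no such order. The same distinction, between computing values and ordering them, underlies the recent progress on shortest paths [7].

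## B Lower Bound

*Proof of Lemma 3.5.* Set all edge weights to zero and give vertex $v$ the loss $(x_v-z_v)^2$, where $z$ is any surjection from $V$ onto $\{1,\dots,k\}$. Take $[L,R]=[0,k+1]$. Then $x^\star=z$, and different surjections have different rank vectors.

There are at least $k!\,k^{n-k}\ge k^{n/2}$ surjections. A decision tree that reports the rank vector at its leaves therefore has at least $k^{n/2}$ leaves. Each comparison has at most three outcomes, so the tree has depth at least $\frac n2\log_3k$. ∎
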